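\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\I}{{\rm i}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\HCM}{{\rm HCM}}
\newcommand{\FHCM}{{\rm FHCM}}
\newcommand{\GGC}{{\rm GGC}}
\newcommand{\FID}{{\rm FID}}
\newcommand{\UI}{{\rm UI}}
\newcommand{\ID}{{\rm ID}}
\newcommand{\FR}{{\rm FR}}
\newcommand{\OM}{\mathcal{O}}
\newcommand{\MP}{\mathbf{fp}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
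\title{Hyperbolic complete monotonicity in free probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a free counterpart $\FHCM$ of Bondesson's class of hyperbolically completely monotone (HCM) distributions. Its densities are $x^{-1}\sqrt{(x-a)(1-x/b)}\,S(x)$, where $S$ is a Stieltjes function. We prove that: (1) every law in $\FHCM$ is free regular, hence freely infinitely divisible; (2) $\FHCM$ is closed under free products, free quotients and powers $X^r$ with $|r|\geq1$; (3) the equilibrium measure of every HCM weight is in $\FHCM$; (4) conversely, under a regularity assumption, free regularity of equilibrium measures characterizes HCM weights; (5) for every size $N$ and every $\beta>0$, the corner entry of a $\beta$-ensemble with an HCM weight is HCM, hence classically infinitely divisible. A positive free stable law is in $\FHCM$ exactly when its index is at most $1/2$, as in the classical case.
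\end{abstract}

\section{Introduction}
In classical probability, one of the most effective ways to read infinite divisibility (ID) off a probability density function (pdf) is to check hyperbolic complete monotonicity (HCM). The notion grew out of Thorin's work on the Pareto and lognormal laws. Bondesson \cite{Bon92} turned it into a theory that rests on three facts:
\begin{gather}
\HCM\subset\GGC\subset\ID, \label{B1}\\
X\sim\HCM,\ |r|\geq1\ \Rightarrow\ X^r\sim\HCM, \label{B2}\\
X,Y\sim\HCM \text{ independent}\ \Rightarrow\ XY,\ X/Y\sim\HCM. \label{B3}
\end{gather}
Here $\GGC$ is the class of generalized gamma convolutions. It is itself closed under products \cite{Bon15}, and proofs of its closure under powers $r\geq1$ have recently been announced \cite{Sjo26,WY26}. Quotients and negative powers require the smaller class $\HCM$.

In free probability the picture has been less complete. Since the work of Belinschi et al.\ on the normal law \cite{BBLS11}, many families have been shown to be freely infinitely divisible (FID). The free regular (FR) distributions, which are the laws of free subordinators, are closed under free products \cite{AHS13}. Hasebe \cite{Has16} proved that $X^r$ is FID for $|r|\geq1$ when $X$ is a free Poisson random variable (rv) of rate at least one, or a scale mixture of certain HCM rvs. He also observed that free Poisson rvs behave under powers as gamma rvs do classically. Morishita and Ueda \cite{MU20} extended the free Poisson result to a family containing the free generalized inverse Gaussian (GIG) laws. Hasebe and Szpojankowski \cite{HS19} showed that free GIG laws are free regular, and pointed out that classical and free GIG laws maximize entropy in the same potential. Yoshida \cite{Yos20} studied the free beta prime laws from a similar point of view.

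The purpose of this paper is to find the theory behind these examples. We introduce a class $\FHCM$, defined by an explicit form of the pdf, and prove the free versions of all three statements \eqref{B1}--\eqref{B3}. We then show how this class is tied to the classical one. The equilibrium measure of any HCM weight belongs to $\FHCM$, and so it is free regular. Conversely, a sufficiently regular weight whose gamma tilts and powers all have free regular equilibrium measures must be HCM. Thus Bondesson's class can be recovered from free infinite divisibility alone. Finally, we prove an exact result for matrices of every finite size: the corner entry of a $\beta$-ensemble with an HCM weight is again HCM.

The proofs of the free results use analytic continuation of the Cauchy transform through the support, as in \cite{BBLS11,Has16,MU20}. Instead of estimating along contours, we approximate by measures whose Cauchy transforms are meromorphic on a sphere, and count solutions of equations near poles. For free products the count is made on a fibre product of two such spheres. The result on $\beta$-ensembles combines the bidiagonal model of Dumitriu and Edelman \cite{DE02} with a complex form of Bondesson's hyperbolic change of variables.

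Section \ref{sec2} collects the classes of functions and distributions that we need. Section \ref{sec3} states and proves the main results. Section \ref{sec4} compares the classical and free theories, treats the stable laws and proposes a conjecture.

\section{Preliminaries}\label{sec2}
We use the following notation.
\begin{enumerate}[\rm(1)]
\item $X\sim\mu$ means that the classical or noncommutative rv $X$ has law $\mu$. We write $X\sim\mathcal A$ if this law lies in a class $\mathcal A$.
\item $\C^\pm$ are the open upper and lower half-planes, $H$ is the open right half-plane, $\Sigma=\C\setminus(-\infty,0]$ and $\widehat\R=\R\cup\{\infty\}$. Powers, logarithms and arguments are principal values on $\Sigma$.
\item A {\it Pick function} is an analytic map $\C^+\to\C^+\cup\R$. We denote by $\OM$ the set of Pick functions that extend analytically to $\Sigma$ with real values on $(0,\infty)$. These are the operator monotone functions on $(0,\infty)$, and $\OM$ is closed under pointwise limits on $(0,\infty)$.
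\item A {\it Stieltjes function} is a function
\be\label{St}
S(z)=\int_{[0,\infty]}\frac{1+t}{z+t}\,\sigma(dt),\qquad z\in\Sigma,
\ee
where $\sigma$ is a finite measure and the integrand is $1$ at $t=\infty$. An analytic function $S$ on $\C^+$ has this form if and only if $-S(z)$ and $zS(z)$ are both Pick functions. For $S\not\equiv0$ this means $-\arg z\leq\arg S(z)\leq0$. Every $W\in\OM$ can be written as $W(1)+(z-1)S(z)$ with $S$ Stieltjes. See \cite{KK74,SSV12} for these facts.
\end{enumerate}

\subsection{HCM functions and GGC distributions}
A function $f\colon(0,\infty)\to(0,\infty)$ is HCM if, for each $u>0$, the product $f(uv)f(u/v)$ is a completely monotone function of $v+1/v$. We do not require $f$ to be integrable, and often call it a {\it weight}. Positive pointwise limits of HCM functions are HCM. Put
\be
W_f(x)=-\frac{xf'(x)}{f(x)}.
\ee
Differentiating Bondesson's canonical representation (see \cite[Chapter 5]{Bon92} or \cite[Section 2.1]{Has16}) gives the criterion
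\be\label{HCMcrit}
f \text{ is HCM}\iff W_f\in\OM.
\ee
The class $\HCM$ consists of the laws with an HCM pdf. The class $\GGC$ consists of the weak limits of finite convolutions of gamma laws. Equivalently, a law on $[0,\infty)$ with Laplace transform $L$ is in $\GGC$ if and only if $-L'/L$ is a Stieltjes function \cite[Chapter 3]{Bon92}.

\subsection{FID distributions and free products}
For a probability measure $\mu$ we write
\be
G_\mu(z)=\int\frac{\mu(dx)}{z-x},\qquad P_\mu(z)=zG_\mu(z),\qquad R_\mu(w)=G_\mu^{-1}(w)-\frac1w .
\ee
By \cite{BV93}, $\mu\in\FID$ if and only if $R_\mu$ extends to an analytic map $\C^-\to\C^-\cup\R$. In that case $1/G_\mu(z)+R_\mu(G_\mu(z))=z$ on all of $\C^+$.

A law $\mu\in\FID$ is free regular if all $\mu^{\boxplus t}$, $t>0$, are carried by $[0,\infty)$. By \cite{AHS13}, this holds if and only if
\[
R_\mu(-s)=\eta+\int_{(0,\infty)}\frac{x}{1+xs}\,\nu(dx),\qquad \eta\geq0,\quad\int\min(1,x)\,\nu(dx)<\infty .
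\]
Since $wR_\mu(w)\to0$ as $w\to0$ nontangentially, we obtain
\be\label{FRcrit}
\mu\in\FR\iff \mu\in\FID\text{ and } s\mapsto R_\mu(-s)\text{ is a Stieltjes function}.
\ee
The class $\UI$ consists of the laws for which $G_\mu^{-1}$ continues univalently to $\C^-$. It is contained in $\FID$. Both $\UI$ and $\FR$ are closed under weak convergence \cite{AH13,AHS13}.

If $X_1\sim\mu_1$ and $X_2\sim\mu_2$ are positive and free, then $X_1^{1/2}X_2X_1^{1/2}\sim\mu_1\boxtimes\mu_2$. The operation $\boxtimes$ is weakly continuous on probability measures on $(0,\infty)$ \cite{BV93}. If the supports are compact, each $P_{\mu_j}$ maps a neighborhood of $\infty$ conformally onto a neighborhood of $1$. The multiplicativity of Voiculescu's $S$-transform then reads
\be\label{Str}
P_{\mu_1\boxtimes\mu_2}^{-1}(u)=P_{\mu_1}^{-1}(u)\,P_{\mu_2}^{-1}(u)\Bigl(1-\frac1u\Bigr),\qquad u\text{ near }1.
\ee

\subsection{The probability measures of this paper}\label{sec23}
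(1) The central object is the following class.
\begin{defi}
The class $\FHCM$ consists of the point masses on $(0,\infty)$ and the probability measures with pdf
\be\label{def}
\rho(x)=\frac{\sqrt{(x-a)(1-x/b)}}{x}\,S(x)\,1_{(a,b)}(x),
\ee
where $0\leq a<b\leq\infty$ and $S$ is a Stieltjes function.
\end{defi}
The free Poisson law $\MP(p)$ of rate $p\geq1$ has this form with $S$ constant. The free GIG laws have $S(x)=c_0+c_1/x$, and the free beta prime laws have $S(x)=c/(1+x)$. For $(a,b)=(0,\infty)$ we get exactly the mixtures, over $t>0$, of the pdfs $\sqrt t/(\pi\sqrt x\,(x+t))$. These are the scale mixtures of the Boolean $1/2$-stable law studied in \cite{AH16}.

(2) An {\it equilibrium measure} of a weight $f$ is a probability measure on $(0,\infty)$ that minimizes
\be\label{energy}
\iint\log\frac{1}{|x-y|\sqrt{f(x)f(y)}}\,\mu(dx)\mu(dy)
\ee
among those for which the integrand is integrable. In other words, it maximizes free entropy in the potential $V=-\log f$. When $W_f$ is nondecreasing, we call $f$ {\it confining} if
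\be
W_f(0+)<0\quad\text{and}\quad W_f(\infty)>2 .
\ee
By \cite[Theorems I.1.3 and I.3.3]{ST97}, a confining weight has a unique equilibrium measure $\mu_f$, and its support is a compact subset of $(0,\infty)$. Among compactly supported probability measures of finite logarithmic energy, $\mu_f$ is characterized by the existence of a constant $\ell$ such that
\be\label{Frost}
V(x)-2\int\log|x-y|\,\mu_f(dy)\quad
\begin{cases}\leq\ell&\text{on the support of }\mu_f,\\ \geq\ell&\text{quasi-everywhere on }(0,\infty).\end{cases}
\ee

(3) Let $N\in\N$ and $\beta>0$. The {\it $\beta$-ensemble with weight $f$} is the random vector $(\lambda_1,\dots,\lambda_N)\in(0,\infty)^N$ with pdf proportional to
\be\label{ens}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^Nf(\lambda_i),
\ee
provided this function is integrable. Its {\it corner entry} is $\sum_iw_i\lambda_i$, where $(w_1,\dots,w_N)$ is an independent Dirichlet vector with all parameters equal to $\beta/2$. For $\beta=1,2,4$ this is the law of the entry $A_{11}$ of a real, complex or quaternionic positive definite random matrix $A$ with density proportional to $\prod_i f(\lambda_i(A))$.

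\section{Main results}\label{sec3}
\subsection{Statements}
The first two theorems are the free versions of \eqref{B1}--\eqref{B3}.
\begin{thm}\label{thm1}
$\FHCM\subset\FR\cap\UI$. Moreover, a probability measure on $(0,\infty)$ that is a weak limit of laws in $\FHCM$ belongs to $\FHCM$.
\end{thm}

\begin{thm}\label{thm2}
\begin{enumerate}[\rm(1)]
\item If $X\sim\FHCM$ and $|r|\geq1$, then $X^r\sim\FHCM$.
\item If $X,Y\sim\FHCM$ are free, then $X^{1/2}YX^{1/2}\sim\FHCM$ and $X^{-1/2}YX^{-1/2}\sim\FHCM$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor1}
Start from free Poisson laws of rate at least one, free GIG laws, free beta prime laws and positive scale mixtures of the Boolean $1/2$-stable law. Every law obtained from these by free products, free quotients and powers with $|r|\geq1$, in any order, is in $\FR\cap\UI$. In particular, $X^r\sim\FR$ if $X\sim\MP(p)$, $p\geq1$ and $|r|\geq1$.
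\end{cor}
For $p>1$, the last assertion was stated in the published version of \cite[Theorem 3.5]{Has16}. It was withdrawn and left open in the corrected version.

The next two theorems connect the free class with the classical one.
\begin{thm}\label{thm3}
\begin{enumerate}[\rm(1)]
\item Every equilibrium measure of an HCM weight belongs to $\FHCM$, and hence is free regular.
\item The map $f\mapsto\mu_f$ is a bijection from the confining HCM weights, modulo constant factors, onto the laws \eqref{def} with $0<a<b<\infty$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm4}
Let $f$ be a positive real analytic function on $(0,\infty)$ such that $W_f$ is nondecreasing. Then $f$ is HCM if and only if every confining weight of the form
\[
x^pe^{-qx}f(x)^t,\qquad p\in\R,\quad q,t>0,
\]
has a free regular equilibrium measure.
\end{thm}

The last theorem concerns classical infinite divisibility for matrices of finite size.
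\begin{thm}\label{thm5}
Let $N\in\N$ and $\beta>0$, and let $f$ be an HCM weight for which \eqref{ens} is integrable. Then the corner entry of the $\beta$-ensemble with weight $f$ is $\HCM$. In particular, it is $\GGC$ and $\ID$.
\end{thm}

{\bf Remarks on the main theorems.}
(1) The range $|r|\geq1$ in Theorem \ref{thm2} is sharp. If $X\sim\MP(1)$ and $0<r<1$, the pdf of $X^r$ is of order $x^{1/(2r)-1}$ at $0$. A pdf \eqref{def} with $a=0$ is at least of order $x^{-1/2}$ there. So neither $X^r$ nor $X^{-r}$ is $\FHCM$.

(2) The following cases of Theorem \ref{thm1} were known. The case $(a,b)=(0,\infty)$ is in \cite{AH16,Has16}, and free regularity of the free GIG laws is in \cite{HS19}. Morishita and Ueda \cite{MU20} proved that $X^r\sim\UI$ for $|r|\geq1$ when $S(x)=\sum_kc_kx^{-l_k}$ with $c_k>0$ and $l_k\in[0,1]$.

(3) The HCM laws in \cite[Theorem 3.1]{Has16} are limits of laws with pdf $Cx^{p-1}\prod_k(x+t_k)^{-\gamma_k}$, where $0<p\leq1/2$ and $0<\sum_k\gamma_k-p\leq1/2$. Such a pdf is $x^{-1/2}$ times a Stieltjes function. So the HCM examples and the free Poisson examples of that paper lie in one class.

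\subsection{Proofs}
We begin with a description of $\FHCM$ in terms of $P_\mu$. Condition (ii) below is the free version of \eqref{HCMcrit}.

\begin{lem}\label{crit}
Let $\mu$ be a probability measure on $(0,\infty)$ and $P=P_\mu|_{\C^+}$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\mu$ has a pdf of the form \eqref{def}.
\item $P$ extends continuously to $\C^+\cup(0,\infty)$, and there is $W\in\OM$ such that $2\re P(x)=W(x)$ whenever $x>0$ and $P(x)\notin\R$.
\item $P$ extends continuously to $\C^+\cup(0,\infty)$, and there is an analytic map $P^-\colon\C^-\to\C^-$, continuous on $\C^-\cup(0,\infty)$, such that for each $x>0$ the numbers $P(x)$ and $P^-(x)$ are either equal or both real.
\end{enumerate}
In this case
\be\label{Phi}
\Phi:=W-2P=2\pi\chi S\quad\text{on }\C^+,\qquad\text{where }\chi(z)=\I\sqrt{z-a}\sqrt{1-z/b}.
\ee
The function $\Phi$ is purely imaginary on $(a,b)$, negative and increasing on $(0,a)$, and positive and increasing on $(b,\infty)$.
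\end{lem}
\begin{proof}
We have $-P(z)=-1+\int(x-z)^{-1}x\,\mu(dx)$, so $P$ maps $\C^+$ into $\C^-$. If $P$ extends continuously to $(0,\infty)$, then $\mu$ has the continuous pdf $\rho(x)=-\im P(x)/(\pi x)$. Comparing Nevanlinna representations then gives the following fact.
\begin{quote}
$(*)$ Let $Q$ be a Pick function that is continuous up to $(0,\infty)$ and satisfies $\im Q=-c\im P$ there, with $c>0$. Then $Q+cP\in\OM$.
\end{quote}

(i)$\Rightarrow$(ii). The pdf is locally H\"older continuous on $(0,\infty)$, so $P$ extends continuously by the Plemelj--Privalov theorem. On $\C^+$ we have
\[
\arg\chi(z)=\tfrac12\arg(z-a)+\tfrac12\arg(z-b)\in[\arg z,\pi),
\]
where $\arg(z-\infty)$ means $\pi$. Hence $Q=2\pi\chi S$ is a Pick function. On $(0,\infty)$ it satisfies $\im Q=2\pi x\rho=-2\im P$. By $(*)$, $W=Q+2P$ belongs to $\OM$. Since $Q$ is purely imaginary on $(a,b)$, we have $W=2\re P$ there.

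(ii)$\Rightarrow$(i). The function $\Phi=W-2P$ maps $\C^+$ into $\C^+$. On $(0,\infty)$ it is purely imaginary where $\rho>0$, and real elsewhere. By reflection, $\Phi^2$ is analytic on $\Sigma$. At a zero $x_0>0$ of $\Phi^2$ of order $k$ we have $\Phi(z)\sim c(z-x_0)^{k/2}$ with $c^2\in\R\setminus\{0\}$. The Pick property leaves only the possibilities
\[
(k,\arg c)=(1,0),\ (1,\pi/2),\ (2,0).
\]
In each of them, $\Phi$ is real on at least one side of $x_0$.

Let $(a,b)$ be a component of $\{\rho>0\}$. If $b<\infty$, then $\Phi(b)=0$ by continuity, so $\Phi$ is real on a maximal interval $(b,b')$. A nonconstant Pick function is strictly increasing on an interval where it is real, so $\Phi>0$ on $(b,b')$. A finite $b'$ would be a limit of points where $\Phi$ is purely imaginary. This would force $\Phi(b')=0$, which is impossible. Thus $\Phi$ is positive and increasing on $(b,\infty)$. In the same way, it is negative and increasing on $(0,a)$.

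Put $S=\Phi/(2\pi\chi)$. The function $\arg\Phi-\arg\chi$ is bounded and harmonic on $\C^+$, and is at least $-\pi$. It tends to $0$ at the points of $(0,\infty)\setminus\{a,b\}$, and its upper limit at the points of $(-\infty,0)$ is at most $0$. The maximum principle gives $-\arg z\leq\arg S(z)\leq0$. So $S$ is a Stieltjes function, and $2\pi x\rho=\im\Phi$ gives \eqref{def}.

(ii)$\Leftrightarrow$(iii). Given $W$, take $P^-(z)=W(z)-\overline{P(\bar z)}$. Given $P^-$, apply $(*)$ to $Q(z)=\overline{P^-(\bar z)}$ with $c=1$, and take $W=Q+P$.
\end{proof}

We call a law \eqref{def} {\it elementary} if $0<a<b<\infty$ and $S(x)=\sum_{k=1}^nc_k/(x+t_k)$, with $c_k>0$ and distinct $t_k>0$.

\begin{lem}\label{closure}
A probability measure on $(0,\infty)$ that is a weak limit of laws in $\FHCM$ is in $\FHCM$. Every law in $\FHCM$ is a weak limit of elementary laws.
\end{lem}
\begin{proof}
Let $\mu_n\to\mu$ with $\mu_n\in\FHCM$. We may assume that $\mu$ is not a point mass, and that $\mu_n$ has a pdf $\rho_n$ given by \eqref{def} and \eqref{St} with data $a_n,b_n,\sigma_n$. Along a subsequence, $a_n\to a$ and $b_n\to b$ in $[0,\infty]$, and necessarily $a<b$. We have $S_n(x)\geq\sigma_n([0,\infty])\min(1,1/x)$. Integrating $\rho_n$ over a compact subinterval of $(a,b)$ therefore shows that the masses of the $\sigma_n$ are bounded. Along a further subsequence, $\sigma_n$ converges weakly on $[0,\infty]$. Then $\rho_n$ converges locally uniformly on $(0,\infty)$ to a function of the form \eqref{def}, which must be the pdf of $\mu$.

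For the second assertion, point masses are obtained by letting $[a,b]$ shrink to a point. Given a pdf \eqref{def}, first replace $a,b$ by $a_n\downarrow a$ and $b_n\uparrow b$, and renormalize. By monotone convergence this reduces the problem to $0<a<b<\infty$. Then approximate $\sigma$ weakly by finitely supported measures on $(0,\infty)$. The corresponding Stieltjes functions converge uniformly on $[a,b]$.
\end{proof}

Let $\mu$ be elementary, and let $\mathcal R$ be the compact Riemann surface of $\sqrt{(z-a)(z-b)}$. It is a sphere made of two sheets glued along $[a,b]$, and we regard $z$ as a function on it. Let $D\subset\mathcal R$ consist of the upper half-plane of the first sheet, the lower half-plane of the second sheet, and the copy of $(a,b)$ between them. Then $z$ maps $D$ bijectively onto $\C^+\cup(a,b)\cup\C^-$. The boundary $\partial D$ is the circle lying over $\widehat\R\setminus(a,b)$.

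\begin{lem}\label{surface}
The function $P_\mu$, placed on the first sheet, extends to a meromorphic function $P$ on $\mathcal R$ with the following properties.
\begin{enumerate}[\rm(1)]
\item $P^{-1}(\C^-)=D$ and $P^{-1}(\widehat\R)=\partial D$, and $P$ has no critical point on $\partial D$.
\item At $z=0$ and $z=\infty$, the values of $P$ are $0$ and $1$ on the first sheet, and some $m<0$ and $M>1$ on the second sheet. The poles of $P$ are the points $-t_k$ of the second sheet. They are simple, with negative residues.
\item The four points over $0$ and $\infty$ cut $\partial D$ into the following arcs, where $\arg z$ is the boundary value from $D$:
\[
\begin{array}{l|c|l}
\text{arc}&\arg z&P\\ \hline
z<0,\text{ first sheet}&\pi&\text{a bijection onto }(0,1)\\
b\leq z<\infty,\text{ both sheets}&0&\text{a bijection onto }(1,M)\\
0<z\leq a,\text{ both sheets}&0&\text{a bijection onto }(m,0)\\
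z<0,\text{ second sheet}&-\pi&\text{has all its poles here}
\end{array}
\]
\end{enumerate}
\end{lem}
\begin{proof}
The function $\chi$ is analytic off $[a,b]$, negative on $(-\infty,a)$, and asymptotic to $z/\sqrt b$ at infinity. So $W=2P_\mu+2\pi\chi S$ is meromorphic off $[a,b]$. It is also analytic on $\Sigma$, and hence it is rational. It is finite at infinity, and its poles are the $-t_k$, with residues $2\pi\chi(-t_k)c_k<0$. Therefore $P=W/2-\pi\chi S$ is meromorphic on $\mathcal R$, and equals $W-P_\mu$ on the second sheet. This gives (2), with $m=\Phi(0)<0$ and $M=1+\Phi(\infty)>1$.

By Lemma \ref{crit}, $P(D)\subset\C^-$. Moreover $P(\partial D)\subset\widehat\R$, and by reflection $P$ maps the rest of $\mathcal R$ into $\C^+$. So $P^{-1}(\widehat\R)$ is the smooth curve $\partial D$, which excludes critical points on it. This proves (1). It follows that $P$ is strictly monotone on each arc without poles, which gives (3).
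\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{closure} and the weak closedness of $\FR$ and $\UI$, it suffices to treat an elementary law $\mu$. The function $G=P/z$ is meromorphic on $\mathcal R$ and maps $\partial D$ into $\widehat\R$. Hence the number of solutions of $G=w$ in $D$, counted with multiplicity, is the same for all $w\in\C^-$.

We count them for $w=-\I y$ with $y$ large. The poles of $G$ are simple and lie on the second sheet. They are the points $-t_k$, with positive residues, and the point $0$, with residue $m<0$. A pole $x_0$ with residue $c$ produces one solution $z=x_0+\I c/y+O(y^{-2})$, and this solution lies in $D$ exactly when $c<0$. So the number of solutions is one.

Let $K(w)$ be the $z$-coordinate of the solution. Then $K$ is analytic and univalent on $\C^-$, and $K(G_\mu(z))=z$ for $z\in\C^+$. Thus $\mu\in\UI\subset\FID$, and so $R_\mu(w)=K(w)-1/w$ satisfies $\im R_\mu(w)\leq0$ on $\C^-$. Furthermore, $1+wR_\mu(w)=wK(w)$ is a value of $P$ on $D$, so $\im(wR_\mu(w))<0$. These two inequalities say that $s\mapsto R_\mu(-s)$ is a Stieltjes function. By \eqref{FRcrit}, $\mu\in\FR$.
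\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(1)]
Let $X\sim\mu$ have the pdf \eqref{def}. The pdf of $X^{-1}$ is
\[
\frac{\sqrt{(y-1/b)(1-ay)}}{y}\cdot\frac{S(1/y)}{y},\qquad 1/b<y<1/a.
\]
The substitution $t\mapsto1/t$ in \eqref{St} shows that $S(1/y)/y$ is a Stieltjes function. So $X^{-1}\sim\FHCM$, and it remains to treat $r>1$. Put $s=1/r$ and
\[
h(\zeta)=\frac{\zeta}{\zeta-1}-\frac{s\,\zeta^s}{\zeta^s-1}.
\]
The singularity at $1$ is removable, so $h$ is analytic and bounded on $\Sigma$, and real on $(0,\infty)$. On the upper side of the negative half-line, the first term is real and $\zeta^s\in\C^+$, so $\im h>0$ there. The maximum principle gives $h\in\OM$.

If $\nu$ is the law of $X^r$, then
\[
P_\nu(\zeta)=sP_\mu(\zeta^s)+\int h(\zeta/x^r)\,\mu(dx),\qquad\zeta\in\C^+.
\]
Hence $\nu$ satisfies Lemma \ref{crit}(ii) with the function $sW(\zeta^s)+2\int h(\zeta/x^r)\,\mu(dx)$, which belongs to $\OM$.
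\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(2)]
By part (1), Lemma \ref{closure} and the continuity of $\boxtimes$, it is enough to prove that $\mu=\mu_1\boxtimes\mu_2\in\FHCM$ when $\mu_1$ and $\mu_2$ are elementary. We will verify Lemma \ref{crit}(iii). Let $\mathcal R_j,D_j,z_j,P_j,m_j,M_j$ be the objects attached to $\mu_j$.

\noindent{\bf Step 1: The fibre product.}
Let $\mathcal X$ be the normalization of the curve
\[
\{(\xi_1,\xi_2)\in\mathcal R_1\times\mathcal R_2\mid P_1(\xi_1)=P_2(\xi_2)\}.
\]
It is a compact Riemann surface, possibly disconnected. It carries the meromorphic functions $z_1$, $z_2$, $P=P_1=P_2$ and
\[
Z=z_1z_2\Bigl(1-\frac1P\Bigr).
\]
Put $\mathcal X^-=P^{-1}(\C^-)$ and $\Gamma=P^{-1}(\widehat\R)$. By Lemma \ref{surface}(1), $P$ or $1/P$ is a local coordinate at every point of $\Gamma$. So $\Gamma$ is a finite union of disjoint circles, and near each of its points $\mathcal X^-$ is a half-disc. We have $Z(\Gamma)\subset\widehat\R$, and all zeros and poles of $Z$ lie on $\Gamma$.

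On $\mathcal X^-$ we have $\xi_j\in D_j$ and $1-1/P\in\C^-$. Therefore
\[
\theta=\arg z_1+\arg z_2+\arg(1-1/P)
\]
is a continuous determination of the argument of $Z$ on $\mathcal X^-$. It extends continuously, with values in $\pi\mathbb Z$, to the points of $\Gamma$ where $Z\neq0,\infty$.

\noindent{\bf Step 2: Boundary values of $\theta$.}
We disregard the finitely many points of $\Gamma$ where $P\in\{0,1,m_1,m_2,M_1,M_2\}$, and use Lemma \ref{surface}(3).

If $0<P<1$, then $\arg z_j=\pm\pi$ and $\arg(1-1/P)=-\pi$. So $\theta=\pi$ if both $\xi_j$ are on the first sheet, and $\theta\leq-\pi$ otherwise.

If $P\notin[0,1]$, then $\arg z_j\in\{0,-\pi\}$ and $\arg(1-1/P)=0$. So $\theta=0$ if $z_1,z_2>0$, and $\theta\leq-\pi$ otherwise. In particular,
\be\label{poles}
\theta=-2\pi\quad\text{wherever }P=\infty.
\ee
It follows that $\theta\leq-\pi$ on $\Gamma$ outside three arcs, each parametrized bijectively by $P$:
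\[
\begin{array}{lll}
J_0:&0<P<1,&\theta=\pi;\\
J_+:&1<P<\min(M_1,M_2),&\theta=0;\\
J_-:&\max(m_1,m_2)<P<0,&\theta=0.
\end{array}
\]
The arcs $J_0$ and $J_+$ have a common endpoint $o$, where $P=1$ and both $\xi_j$ are the point $\infty$ of the first sheet. There $Z$ has a simple pole. At the other endpoint $o'$ of $J_+$, the function $Z$ also has a pole. At the common endpoint of $J_0$ and $J_-$, and at the other endpoint of $J_-$, it vanishes.

\noindent{\bf Step 3: Two univalent sheets.}
Define subsets of $\mathcal X^-$ by
\[
\Omega_+=\{0<\theta<\pi\},\qquad\Omega_-=\{-\pi<\theta<0\}.
\]
The set $Z^{-1}(\C^\pm)$ does not meet $\Gamma$, and $\theta-\arg Z$ is locally constant on its part in $\mathcal X^-$. So $\Omega_\pm$ is open and closed in $Z^{-1}(\C^\pm)$. If $Z$ is constant on a component of $\mathcal X$, the constant is real, and that component misses $\Omega_\pm$. Hence $Z\colon\Omega_\pm\to\C^\pm$ is a proper map of some degree $n_\pm$.

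We compute these degrees near $\infty$. At a pole of order $k$ there is a local coordinate $\tau$ in which $\mathcal X^-=\{\im\tau>0\}$ and $Z=\pm\tau^{-k}$. As $\arg\tau$ runs through $(0,\pi)$, the function $\theta$ runs once through the interval between its values on the two adjacent arcs of $\Gamma$. The pole contributes $1$ to $n_+$ if this interval contains $(0,\pi)$, and $0$ otherwise. The same rule holds for $n_-$ with $(-\pi,0)$.

So only a pole adjacent to an arc with $\theta\geq0$ can contribute, and by Step 2 these poles are $o$ and $o'$. At $o$ the interval is $(0,\pi)$. At $o'$ it is $(-k\pi,0)$ for some $k\geq1$. Therefore $n_+=n_-=1$.

\noindent{\bf Step 4: Conclusion.}
Let $\xi^\pm\colon\C^\pm\to\Omega_\pm$ be the inverses of $Z$, and put $P^\pm=P\circ\xi^\pm\colon\C^\pm\to\C^-$. By \eqref{Str} we have $P=P_\mu(Z)$ near $o$. Hence $P^+=P_\mu$ on $\C^+$.

Let $x>0$. The cluster set of $\xi^\pm$ at $x$ is connected and lies in a finite fibre of $Z$, so it is a single point $\xi^\pm(x)$. At this point $\theta=0$, so $P$ is finite there by \eqref{poles}. Thus $P^\pm$ extend continuously to $(0,\infty)$.

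Suppose that one of the numbers $P^\pm(x)$ is not real. The corresponding point $\xi$ then lies in $\mathcal X^-$, with $Z(\xi)=x$ and $\theta(\xi)=0$. Since $Z$ is an open map near $\xi$, every small neighborhood of $\xi$ contains solutions of $Z=x\pm\I\epsilon$ for all small $\epsilon>0$. These solutions lie in $\Omega_\pm$, so they equal $\xi^\pm(x\pm\I\epsilon)$. Hence $\xi^+(x)=\xi^-(x)=\xi$, and $P^+(x)=P^-(x)$. This is condition (iii) of Lemma \ref{crit}.
\end{proof}

We turn to equilibrium measures. The first step of the next proof is a localized form of the standard quadratic equation for their Cauchy transforms; compare \cite{DKM98}.

\begin{proof}[Proof of Theorem \ref{thm3}]
(1) Let $\mu$ be an equilibrium measure of $f=e^{-V}$, and write $G=G_\mu$. We push $\mu$ forward by $x\mapsto x+\epsilon\varphi(x)$ and differentiate \eqref{energy} at $\epsilon=0$. This gives
\be\label{SD}
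\iint\frac{\varphi(x)-\varphi(y)}{x-y}\,\mu(dx)\mu(dy)=\int\varphi V'\,d\mu,\qquad\varphi\in C_c^\infty(0,\infty).
\ee
By linearity, $\varphi$ may be complex. Fix $x_0>0$ and a real $\eta\in C_c^\infty(0,\infty)$ equal to $1$ near $x_0$. For $z\in\C^+$, take $\varphi(x)=\eta(x)/(z-x)$ and put $\psi_z(x)=(1-\eta(x))/(z-x)$. Then \eqref{SD} becomes
\be\label{loop}
\begin{split}
G(z)^2-V'(z)G(z)={}&-\int\eta(x)\frac{V'(z)-V'(x)}{z-x}\,\mu(dx)-V'(z)\int\psi_z\,d\mu\\
&+\iint\frac{\psi_z(x)-\psi_z(y)}{x-y}\,\mu(dx)\mu(dy).
\end{split}
\ee
The right-hand side is analytic near $x_0$, and real for real $z$. So the same is true of the square of $W_f-2P_\mu=z(V'-2G)$. Consequently $W_f-2P_\mu$ extends continuously to $(0,\infty)$, with values that are real or purely imaginary. Since $W_f\in\OM$, this is condition (ii) of Lemma \ref{crit} with $W=W_f$.

(2) If $f$ is confining, then $\mu_f$ has compact support in $(0,\infty)$, so $0<a<b<\infty$. The analytic function $W_f$ equals $2\re P_{\mu_f}$ on $(a,b)$. Hence $\mu_f$ determines $f$ up to a constant factor.

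Conversely, let $\mu$ have a pdf \eqref{def} with $0<a<b<\infty$. Take $W$ and $\Phi$ from Lemma \ref{crit}, and choose $f=e^{-V}$ with $W_f=W$. Then $f$ is HCM. It is confining, because $W(0+)=\Phi(0+)<0$ and $W(\infty)=2+\Phi(\infty)>2$. The derivative of $V(x)-2\int\log|x-y|\,\mu(dy)$ is $\re\Phi(x)/x$, which is negative on $(0,a)$, zero on $(a,b)$ and positive on $(b,\infty)$. So \eqref{Frost} holds, and $\mu=\mu_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
If $f$ is HCM, then so is $x^pe^{-qx}f(x)^t$, and Theorem \ref{thm3} applies. For the converse, it suffices to show that $W(x)=W_f(x)+\epsilon x$ belongs to $\OM$ for each $\epsilon>0$. Note that $W'>0$ and $W(\infty)=\infty$.

Fix $c>0$ with $\kappa=W(c)>0$, and put
\[
g(x)=\frac{W(x)-\kappa}{x},\qquad U(x)=\int_c^xg(y)\,dy.
\]
The weight $e^{-tU}$ is confining and is a constant multiple of $(x^\kappa e^{-\epsilon x}f(x))^t$. By hypothesis, its equilibrium measure $\mu_t$ is free regular for every $t>0$.

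\noindent{\bf Step 1: The support of $\mu_t$ shrinks to $\{c\}$ as $t\to\infty$.}
Average the second inequality of \eqref{Frost} over $[c-\delta,c+\delta]$ and compare it with the first. For $x$ in the support, this gives
\[
tU(x)\leq t\max_{|y-c|\leq\delta}U(y)+2\log(1+|x-c|)+C_\delta,
\]
where $C_\delta$ does not depend on $t$. The function $U$ decreases strictly to $0$ on $(0,c]$, increases strictly on $[c,\infty)$, and grows at least linearly at infinity. Since $\delta$ is arbitrary, the claim follows.

\noindent{\bf Step 2: The limit of the $R$-transforms.}
Since $g(c)=0$ and $g'(c)>0$, there is a disc $\Delta$ centered at $c$ such that $g$ is analytic and univalent near $\overline\Delta$. Put $\delta_0=\min_{\partial\Delta}|g|>0$. For large $t$, the function
\[
B_t(z)=\int\frac{g(z)-g(x)}{z-x}\,\mu_t(dx)
\]
is analytic near $\overline\Delta$, and is bounded on $\overline\Delta$ by a constant $C$ independent of $t$. We use \eqref{loop} with $\eta=1$ on the support. It shows that, for $z\in\Delta\cap\C^+$, the number $w=G_{\mu_t}(z)/t$ satisfies
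\be\label{rouche}
g(z)=w+\frac{B_t(z)}{tw}.
\ee
Let $A_t$ be the annulus $2C/(t\delta_0)<|w|<\delta_0/2$. By Rouch\'e's theorem, for $w\in A_t$ equation \eqref{rouche} has exactly one solution $z=K_t(w)\in\Delta$. This solution is analytic in $w$, and $K_t(w)\to g^{-1}(w)$ as $t\to\infty$ for $0<|w|<\delta_0/2$.

Fix $z_0\in\Delta\cap\C^+$ with $|z_0-c|<\delta_0/(2C)$. Since $G_{\mu_t}(z)\to1/(z-c)$, we have $G_{\mu_t}(z)/t\in A_t\cap\C^-$ for $t$ large and $z$ near $z_0$. Therefore
\[
K_t(w)=\frac1{tw}+R_{\mu_t}(tw)
\]
on a nonempty open subset of $A_t\cap\C^-$, and hence on all of it.

By \eqref{FRcrit}, the functions $s\mapsto R_{\mu_t}(-ts)$ are Stieltjes functions. We have just shown that they converge to $g^{-1}(-s)$ on an upper half-disc centered at $0$. Their measures in \eqref{St} then have bounded masses, so the limit is the restriction of a nonzero Stieltjes function $S_c$. The identity $g(S_c(s))=-s$ holds for small $s>0$, and by real analyticity it holds for all $s>0$. That is,
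\be\label{Sc}
W(S_c(s))=\kappa-sS_c(s),\qquad s>0.
\ee

\noindent{\bf Step 3: The limit $c\to\infty$.}
Put $T_c(y)=S_c(\kappa/y)$. Since $sS_c(s)$ belongs to $\OM$, equation \eqref{Sc} shows that $W\circ T_c\in\OM$. It also shows that $T_c(y)$ is the unique root $x$ of
\[
\frac xy+\frac{W(x)}{\kappa}=1.
\]
As $c\to\infty$ we have $\kappa\to\infty$. The left-hand side is increasing in $x$ and tends to $x/y$, so $T_c(y)\to y$. Thus $W$ is a pointwise limit of functions in $\OM$, and $W\in\OM$.
\end{proof}

The proof of Theorem \ref{thm5} needs two auxiliary lemmas. The first uses Bondesson's device of fixing the product of two integration variables \cite[Chapter 5]{Bon92}. The positive definiteness in their difference, used below, also appears in Kloster's characterization of Thorin's class \cite{Klo26}.

\begin{lem}\label{posdef}
Let $\phi$ and $q$ be analytic on $H$, with $\phi$ zero-free, $\re(\phi'/\phi)\leq0$ and $\re q\geq0$. Let $p\in\R$. If both integrals below converge absolutely, then
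\[
\re\left[\int_0^\infty q(x)\phi(x)x^{p}\,dx\cdot\overline{\int_0^\infty\phi(y)y^{p}\,dy}\right]\geq0.
\]
\end{lem}
\begin{proof}
The map $(x,y)\mapsto(u,v)=(xy,\,y-x)$ is a diffeomorphism from $(0,\infty)^2$ onto $(0,\infty)\times\R$, with Jacobian $x+y$. So twice the quantity in question equals
\[
\int_0^\infty u^{p}\int_\R k_u(v)\,dv\,du,\qquad k_u(v)=\frac{q(x)+\overline{q(y)}}{x+y}\,\phi(x)\overline{\phi(y)},
\]
and this double integral converges absolutely. A continuous, integrable, positive definite function on $\R$ has a nonnegative integral. It is therefore enough to show that $k_u$ is positive definite.

The Nevanlinna representation on $H$ reads
\[
q(x)=\I c_0+c_1x+\int_\R\Bigl(\frac1{x+\I\tau}+\frac{\I\tau}{1+\tau^2}\Bigr)\nu(d\tau),\qquad c_0\in\R,\ c_1\geq0,\ \nu\geq0.
\]
Let $(\tilde c_0,\tilde c_1,\tilde\nu)$ be the corresponding data for $-\phi'/\phi$. Since $(x+\I\tau)(y-\I\tau)=u+\tau^2+\I\tau v$, we have
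\[
\frac{q(x)+\overline{q(y)}}{x+y}=c_1+\int_\R\frac{\nu(d\tau)}{u+\tau^2+\I\tau v}.
\]
Integrating $\phi'/\phi$ from $\sqrt u$ to $x$ and from $\sqrt u$ to $y$ gives
\[
\frac{\phi(x)\overline{\phi(y)}}{|\phi(\sqrt u)|^2}
=\exp\left(\I\tilde c_0v-\frac{\tilde c_1v^2}2-\int_\R\Bigl[\log\Bigl(1+\frac{\I\tau v}{u+\tau^2}\Bigr)-\frac{\I\tau v}{1+\tau^2}\Bigr]\tilde\nu(d\tau)\right).
\]
For $\lambda\in\R$ and $\gamma>0$, the function $(1+\I\lambda v)^{-\gamma}$ is a characteristic function in $v$. So both displayed functions are positive definite in $v$, and so is their product.
\end{proof}

Let $\mathcal M_n$ be the set of analytic functions $F$ on $H^n$ that are positive on $(0,\infty)^n$ and satisfy
\be\label{Mn}
|F(z+y)|\leq|F(z)|\leq F(\re z),\qquad z\in H^n,\ y\in[0,\infty)^n.
\ee
The first inequality is equivalent to $\re(\partial_jF\cdot\overline F)\leq0$ on $H^n$ for all $j$. It implies that $F$ has no zeros, because a zero at $z$ would make $F$ vanish on $z+[0,\infty)^n$, and hence everywhere.

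\begin{lem}\label{marg}
Let $F\in\mathcal M_{n+1}$ and $p\in\R$. If $I(z)=\int_0^\infty F(z,y)y^p\,dy$ is finite for all $z\in(0,\infty)^n$, then $I\in\mathcal M_n$.
\end{lem}
\begin{proof}
If $\re z_j\geq\epsilon$ for all $j$, then $|F(z,y)|\leq F(\epsilon,\dots,\epsilon,y)$ by \eqref{Mn}. So $I$ is analytic on $H^n$. By Cauchy's estimates it can be differentiated under the integral sign, with absolute convergence. The bound $|I(z)|\leq I(\re z)$ is clear. For fixed $z$, Lemma \ref{posdef} applies to $\phi=F(z,\cdot)$ and $q=-(\partial_jF/F)(z,\cdot)$, and gives $\re(\partial_jI\cdot\overline I)\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
{\bf Step 1: The bidiagonal model.}
For $x\in(0,\infty)^{2N-1}$, let $B$ be the lower bidiagonal matrix with $B_{ii}=\sqrt{x_{2i-1}}$ and $B_{i+1,i}=\sqrt{x_{2i}}$, and let $J=BB^{T}$. Let $\lambda_i$ be the eigenvalues of $J$, and let $w_i$ be the squared first coordinates of its unit eigenvectors. Then $\sum_iw_i\lambda_i=J_{11}=x_1$.

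We use the following result of Dumitriu and Edelman \cite[Theorem 3.4 and its proof]{DE02}. Suppose that the $x_j$ are independent standard gamma rvs, with shapes
\[
\alpha_{2i-1}=1+\tfrac\beta2(N-i),\qquad\alpha_{2i}=\tfrac\beta2(N-i).
\]
Then $(\lambda_i)$ is the $\beta$-ensemble with weight $e^{-x}$, and $(w_i)$ is an independent Dirichlet vector with all parameters $\beta/2$.

We reweight this law by $\prod_if(\lambda_i)e^{\lambda_i}$, noting that $\sum_i\lambda_i=\sum_jx_j$. It follows that the corner entry for the weight $f$ has the law of $x_1$ under the pdf proportional to
\be\label{bid}
\det f(J)\prod_{j=1}^{2N-1}x_j^{\alpha_j-1}.
\ee

\noindent{\bf Step 2: Weights $f(x)=Cx^p\prod_{k=1}^n(x+t_k)^{-\gamma_k}$ with $t_k,\gamma_k>0$.}
Introduce variables $c_1,\dots,c_N,d_1,\dots,d_N$ by
\[
d_1=1,\qquad x_{2i-1}=c_i/d_i,\qquad x_{2i}=c_i/d_{i+1}.
\]
This is an invertible monomial change of variables, so its Jacobian is a monomial. Let $\mathsf C$ and $\mathsf D$ be the diagonal matrices with entries $c_i$ and $d_i$, and let $E$ be the lower bidiagonal matrix of ones. Then $B=\mathsf D^{-1/2}E\mathsf C^{1/2}$. Hence $\det J=\prod_ic_i/d_i$, and
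\[
\det(t+J)=\frac{Q_t(c,d)}{d_1\cdots d_N},\qquad Q_t(c,d)=\det(t\mathsf D+E\mathsf CE^T).
\]
In the new variables, \eqref{bid} is thus a monomial with real exponents, multiplied by the restriction to $d_1=1$ of
\[
F(c,d)=\prod_{k=1}^nQ_{t_k}(c,d)^{-\gamma_k}.
\]

We claim that $F\in\mathcal M_{2N}$. For $(c,d)\in H^{2N}$, the complex symmetric matrix $t\mathsf D+E\mathsf CE^T$ has a positive definite real part. Therefore
\[
|Q_t(c,d)|\geq Q_t(\re c,\re d)>0.
\]
In particular, as a polynomial in any one of its variables, $Q_t$ has no zero in $H$. So $|Q_t|$ does not decrease when that variable moves to the right. This proves the claim.

Now integrate out $c_2,\dots,c_N,d_2,\dots,d_N$, one at a time, each against its power in the monomial. On the positive orthant, each partial integral is homogeneous and nonincreasing in every remaining variable. By Fubini's theorem it is finite almost everywhere on $\{d_1=1\}$, so it is finite everywhere. Lemma \ref{marg} therefore yields a homogeneous function $I(c_1,d_1)$ in $\mathcal M_2$. The pdf of $x_1=c_1$ is $f_1(x)=C'x^{p'}I(x,1)$ for some $p'\in\R$.

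The function $q=-\partial_{c_1}I/I$ is homogeneous of degree $-1$, and $\re q\geq0$ on $H^2$. The map $(c_1,d_1)\mapsto c_1/d_1$ sends $H^2$ onto $\Sigma$ with convex fibres. By Euler's identity, $d_1q$ is constant on these fibres. So $q=d_1^{-1}S(c_1/d_1)$, with $S$ analytic on $\Sigma$ and real on $(0,\infty)$.

For $z\in\C^+$, take $(c_1,d_1)=e^{\I\vartheta}(1,1/z)$ and let $\vartheta\uparrow\pi/2$. This gives $\re(-\I zS(z))\geq0$, so $zS(z)$ belongs to $\OM$. Hence $W_{f_1}(z)=-p'+zS(z)$ belongs to $\OM$, and $f_1$ is HCM by \eqref{HCMcrit}.

\noindent{\bf Step 3: General weights.}
The HCM property of the corner entry survives convergence of the ensembles in total variation. Indeed, along a subsequence, the pdfs of the corner entries converge almost everywhere to a positive pdf. Their logarithms are concave functions of $\log x$, so they converge everywhere, and the limit is HCM.

By dominated convergence, we may therefore replace $f$ by $f(x)e^{-\epsilon(x+1/x)}$. So we may assume that $W_f(0+)=-\infty$ and $W_f(\infty)=\infty$. Write $W_f(z)=W_f(1)+(z-1)S(z)$, and approximate the measure of $S$ in \eqref{St} by finitely supported measures on $(0,\infty)$. This produces weights $f_n$ of the form in Step 2, with $f_n(1)=f(1)$ and $W_{f_n}\to W_f$ locally uniformly.

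The functions $W_{f_n}$ are increasing. Hence, for every $L>0$, we have $f_n(x)\leq C_L\min(x,1/x)^L$ for all large $n$. Dominated convergence shows that the ensembles converge in total variation. So the corner entry is $\HCM$, and \eqref{B1} gives the last assertion.
\end{proof}

\section{Comparison of the classical and free theories}\label{sec4}
Theorem \ref{thm3} sends gamma weights to free Poisson laws, and GIG weights to free GIG laws. For $|r|\geq1$, the parallel between powers of gamma rvs and powers of free Poisson rvs, noticed in \cite[Section 4]{Has16}, is thus one instance of the parallel between \eqref{B2} and Theorem \ref{thm2}(1).

Limits of products also behave alike. The lognormal law is a limit of products of gamma rvs, and so it is $\HCM$. Similarly, the $n$-fold free product of free Poisson rvs with mean $1$ and rate $n/t$ has the $S$-transform $(1+tu/n)^{-n}$. Its limit is the free multiplicative normal law, with $S$-transform $e^{-tu}$. By Theorems \ref{thm1} and \ref{thm2}, this law is in $\FHCM$.

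Stable laws give a finer test. Bosch and Simon \cite{BS16} proved Bondesson's conjecture that the positive stable law of index $\alpha\in(0,1)$ is $\HCM$ if and only if $\alpha\leq1/2$. The free threshold is the same. Let $\mathbf f_\alpha$ be the positive free stable law, defined by $R_{\mathbf f_\alpha}(w)=(-w)^{\alpha-1}$.

\begin{thm}
Let $0<\alpha<1$. Then $\mathbf f_\alpha\in\FHCM$ if and only if $\alpha\leq1/2$.
\end{thm}
\begin{proof}
For $z\in\C^+$, put $w=G_{\mathbf f_\alpha}(z)$ and $P=P_{\mathbf f_\alpha}(z)$. Then $P=1-(-w)^\alpha$ and $z=P/w$. Hence $\log z=L(P)$, where
\[
L(P)=\log(-P)-\alpha^{-1}\log(1-P),\qquad P\in\C^-.
\]
The variable $u=\log(-P)$ ranges over a strip, and $dL/du=1-\alpha^{-1}e^u/(1+e^u)$ has negative imaginary part there. By the Noshiro--Warschawski theorem, $L$ is univalent.

On the boundary, $L$ maps $(0,1)$ onto the line $\R+\I\pi$, and $(1,\infty)$ onto the line $\R+\I(\pi-\pi/\alpha)$. It folds $(-\infty,0)$ onto a real half-line $(-\infty,\log a]$, for some $a>0$. So $L$ maps $\C^-$ conformally onto the strip $\pi-\pi/\alpha<\im\zeta<\pi$, slit along this half-line.

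If $\alpha\leq1/2$, this domain contains $\log(\C^-)$, and $P^-=L^{-1}\circ\log$ satisfies Lemma \ref{crit}(iii).

Let $\alpha>1/2$. A function $P^-$ as in Lemma \ref{crit}(iii) would agree with $L^{-1}\circ\log$ on $(a,\infty)$, and hence on the sector $\pi-\pi/\alpha<\arg z<0$. It would then be real on the ray $\arg z=\pi-\pi/\alpha$. This ray lies in $\C^-$, which is a contradiction.
\end{proof}

Theorem \ref{thm5} suggests why $\GGC$ on the classical side is matched by $\FR$ on the free side. The following explanation is heuristic and is not used in any proof. Let $L_N$ be the Laplace transform of the corner entry for $\beta=2$ and the weight $f^N$. By Theorem \ref{thm5}, the function $s\mapsto-(L_N'/L_N)(Ns)$ is a Stieltjes function for every $N$. The asymptotics of rank one spherical integrals \cite{GM05} indicate that it tends to $R_{\mu_f}(-s)$ as $N\to\infty$. The Stieltjes property of this limit is exactly free regularity, by \eqref{FRcrit}. In this sense, Bondesson's inclusion $\HCM\subset\GGC$ and the free regularity in Theorem \ref{thm3} are the cases $N=1$ and $N=\infty$ of one statement.

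We do not know whether the corner entry can be replaced by the trace.
\begin{conj}
Under the assumptions of Theorem \ref{thm5}, $\lambda_1+\dots+\lambda_N\sim\GGC$.
\end{conj}
This holds for $N=1$. It holds for gamma weights, where the trace is a gamma rv. It also holds in the limiting case $\beta=0$, because $\GGC$ is closed under convolution.

\end{document}
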